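\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Noise-induced collapse of point vortices]{Noise-induced collapse of point vortices and\\ path-by-path non-uniqueness of stochastic 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

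\begin{document}

\begin{abstract}
Point vortices driven by a smooth, hypoelliptic transport noise are known to avoid collisions almost surely, from every fixed initial configuration. We prove that they nevertheless do not generate a global stochastic flow. Any smooth incompressible noise other than a rigid translation makes two vortices with non-zero total intensity collide for some random initial data, even when all intensities are positive. For a noise with four Fourier modes, the collapsing data form a dense null set. We also show that a single vortex can split into two of the same sign, so that the stochastic Euler equations have a unique adapted non-negative solution, but many path-by-path ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Point vortices are a standard test case for the idea that noise improves the well-posedness of fluid equations. Let $\sigma_1,\dots,\sigma_m$ be smooth divergence-free vector fields on $\T^2=\R^2/\mathbb Z^2$, and let $W^1,\dots,W^m$ be independent Brownian motions. The positions of $N$ vortices with intensities $\xi_1,\dots,\xi_N\neq0$ evolve according to
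\begin{equation}\label{eq:sde}
dx_i=\sum_{j\neq i}\xi_jK(x_i-x_j)\,dt+\sum_{k=1}^m\sigma_k(x_i)\circ dW^k .
\end{equation}
Here $K$ is the periodic Biot--Savart kernel. It is odd, divergence-free and smooth away from the origin, near which
\[
K(z)=\frac{z^\perp}{2\pi|z|^2}+R(z),\qquad R \text{ smooth and odd.}
\]
System \eqref{eq:sde} describes atomic solutions of Euler's equations with transport noise,
\begin{equation}\label{eq:euler}
d\omega+(K*\omega)\cdot\nabla\omega\,dt+\sum_{k=1}^m\sigma_k\cdot\nabla\omega\circ dW^k=0 .
\end{equation}

Without noise, almost every configuration has a global evolution, although vortices of mixed signs can collapse in finite time \cite{DP,MP}. Vortices of one sign never collapse, because energy is conserved. Flandoli, Gubinelli and Priola \cite{FGP} proved that a generic noise removes the bad configurations: if the fields $(\sigma_k(x_1),\dots,\sigma_k(x_N))$ are bracket generating off the diagonal, then for every initial configuration the solution of \eqref{eq:sde} is almost surely global. See \cite{LuS} for more singular kernels.

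In that theorem the negligible event depends on the initial configuration. The system is called \emph{strongly complete} if one negligible event serves for all configurations. This is what is needed for \eqref{eq:sde} to define a global stochastic flow, and for collapse to be absent from a typical realisation of the dynamics. To our knowledge, it has not been decided whether the regularised system has this property, even for two identical vortices.

The answer is negative. In Theorem~\ref{thm:collapse} and Corollary~\ref{cor:incomplete} we prove the following: \emph{suppose that some $\sigma_k$ is not constant, and that either $N\geq3$, or $N=2$ and $\xi_1+\xi_2\neq0$. Then, almost surely, there are initial configurations which end in a binary collision after an arbitrarily short time.} Neither hypothesis can be dropped. The signs of the intensities play no role, so the noise creates collisions in systems which have none without it.

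The phenomenon is not confined to data near the diagonal. Theorem~\ref{thm:dense} shows that \emph{for a sufficiently rich noise, and for all intensities outside one explicit family, the collapsing configurations are almost surely dense in phase space}. Four Fourier modes of arbitrarily small amplitude suffice. By \cite{FGP}, this dense set has measure zero.

Noise can also push two vortices apart. In Theorem~\ref{thm:burst} we show that \emph{for a single initial vortex, equation \eqref{eq:euler} has exactly one adapted non-negative solution, while for almost every realisation of the noise it has other non-negative solutions, in which the vortex splits in two}. The deterministic equation has only one non-negative solution with this datum. Examples separating pathwise from path-by-path uniqueness were built in \cite{SW,An} with specially designed drifts. Here the separation occurs for a fluid equation, on arbitrarily short time intervals.

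Let us describe the mechanism. Two vortices at distance $r$ turn around each other with angular velocity of order $r^{-2}$. The strain of the noise makes $\log r$ diffuse at a rate of order one, in a direction which depends on the angle of the pair. Consider two solutions whose values of $\log r$ differ by $\delta$. Their angles go out of phase in a time $r^2/\delta$, during which $\log r$ fluctuates by $(r^2/\delta)^{1/2}$. For $\delta=r^{2/3}$ this fluctuation is comparable to $\delta$, so the two solutions can exchange their order. Along a curve of initial data we may then repeatedly switch to the better of two solutions, gaining $\delta$ in time $\delta^2$ on average. These gains bring the distance to zero in a time of order $r^{2/3}$.

That a complete equation need not be strongly complete goes back to Elworthy \cite{El}. Li and Scheutzow \cite{LS} gave an example with bounded smooth coefficients; see also \cite{LeS,LY}. The closest earlier work is that of Chemnitz, Engel and Scheutzow \cite{CES}. They discovered that shear can destroy strong completeness for a planar equation with additive noise, whose drift rotates very rapidly at infinity. Our mechanism is of the same kind. Their theorem does not apply to \eqref{eq:sde}, where the relative noise vanishes at a collision, may be driven by a single Brownian motion, and depends on further dynamical variables. The method of switching between points of a connected set is due to Cranston, Scheutzow and Steinsaltz \cite{CSS,SS}, who used it to prove linear expansion of stochastic flows. We treat the remaining vortices as a regular external field acting on the colliding cluster, as is done for three-vortex bursts in \cite{GP}.

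Section~\ref{sec:pair} contains the main estimate, which concerns a close pair of vortices. Section~\ref{sec:many} deduces the failure of strong completeness and the density of collapses. Section~\ref{sec:weak} is devoted to weak solutions of \eqref{eq:euler}. Three auxiliary lemmas are proved in the Appendix.

\subsection{Notation}
We identify $\R^2$ with $\C$, so that $z^\perp=iz$. On products of tori we use the maximum of the distances. The phase space is
\[
\XX_N=\{x\in(\T^2)^N:\ x_i\neq x_j\text{ for }i\neq j\}.
\]
The filtration $(\F_t)$ satisfies the usual conditions. Constants $C$ may change from line to line. In a stochastic differential, $O(\cdot)$ denotes an adapted process satisfying the stated bound with a deterministic constant.

Since $\sigma_k$ is divergence-free,
\[
D\sigma_k(p)z=i\varpi_k(p)z+\alpha_k(p)\bar z,\qquad \varpi_k\in\R,\quad \alpha_k=\partial_{\bar z}\sigma_k .
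\]
We call $S(p)=\sum_k|\alpha_k(p)|^2$ the \emph{strain} of the noise. Holomorphic functions on $\T^2$ are constant, so $S\equiv0$ if and only if every $\sigma_k$ is constant.

Let $\phi_t$ be the flow of $dx=\sum_k\sigma_k(x)\circ dW^k$ on $\T^2$. It is a continuous path of smooth area-preserving diffeomorphisms, and $\sup_{t\le t_0}\|\phi_t^{\pm1}\|_{C^n}$ has finite moments for all $n$ and $t_0$ \cite[Chapter 4]{Ku}. By the It\^o--Wentzell formula, the substitution $x_i=\phi_t(y_i)$ turns \eqref{eq:sde} into the random ODE
\begin{equation}\label{eq:rode}
\dot y_i=D\phi_t(y_i)^{-1}\sum_{j\neq i}\xi_jK\big(\phi_t(y_i)-\phi_t(y_j)\big).
\end{equation}
This defines, simultaneously for all $x\in\XX_N$, the maximal solution $X_t(x)$, $t<T(x)$, of \eqref{eq:sde}. The lifetime $T$ is positive and lower semicontinuous. On $\{t<T(x)\}$ the solution is continuous in $(t,x)$, and $X_t$ is injective and preserves volume. If $T(x)<\infty$, the minimal distance between vortices tends to $0$ as $t\uparrow T(x)$.

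For a compact set or path $\gamma$ in $\XX_N$, we write $T_\gamma$ for the minimum of $T$ on $\gamma$; it is a stopping time. After a finite stopping time $\tau$, all surviving solutions evolve by a copy of $X$ independent of $\F_\tau$. We refer to this as the strong Markov property. Strong completeness means that, almost surely, $T\equiv\infty$.

\section{A Close Pair of Vortices in a Random Strain}\label{sec:pair}

In this section we assume that $\Gamma=\xi_1+\xi_2\neq0$. We fix $P=(p,p_3,\dots,p_N)$, a list of distinct points with $S(p)>0$. When $x_1$ is close to $x_2$ we set
\[
z(x)=x_1-x_2\in\C,\qquad c(x)=x_2+\frac{\xi_1}{\Gamma}z(x),\qquad \Pi(x)=(c(x),x_3,\dots,x_N),
\]
and we call $|z(x)|$ the \emph{separation} of $x$. Let
\[
U_\ell=\{x:\ |z(x)|\le\ell,\ |\Pi(x)-P|\le\ell\}.
\]
Choose $\ell_0>0$ so small that $U_{4\ell_0}$ lies in one chart and that, on $U_{4\ell_0}$, we have $S(c)>0$ and all mutual distances other than $|z|$ exceed $\ell_0$. Constants may depend on $P$ and $\ell_0$, as well as on the intensities and the noise.

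Our goal is the following estimate.

\begin{prop}\label{prop:chase}
For every $\ell\in(0,\ell_0]$ there are a stopping time $\zeta_\ell>0$ and a constant $C_\ell$ with the following property. Let $\gamma:[0,1]\to U_{\ell_0}\cap\XX_N$ be a continuous path with $|z(\gamma(0))|\le r$ and $|z(\gamma(1))|\geq\ell$. Then, for all $\eps\in(0,1]$,
\[
\PP(T_\gamma\wedge\zeta_\ell>\eps)\le C_\ell\,\frac{r^{2/3}}{\eps}.
\]
\end{prop}

\subsection{Slow and Fast Variables}
In Section~\ref{sec:weak} we will need a regularised system, so we include it from the start. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. For $\eta\in(0,\ell_0]$, let $K^\eta$ be obtained from $K$ by multiplying its singular part by $\chi(|z|/\eta)$. The system with kernel $K^\eta$ has a global flow on $(\T^2)^N$. The value $\eta=0$ refers to the original system, with the factor $\chi$ replaced by $1$.

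The first lemma gives bounds that hold for all initial data at once. We write $Y=y_1-y_2$, where $y$ solves \eqref{eq:rode}.

\begin{lemma}\label{lem:confine}
For every $\ell\in(0,\ell_0]$ there is $\eps_\ell>0$ such that the stopping time
\[
\zeta_\ell=\eps_\ell\wedge\inf\{t:\ \|\phi_t-\id\|_{C^2}\geq\eps_\ell\}>0
\]
has the following properties. For all $\eta\in[0,\ell_0]$ and all solutions starting at $x\in U_{\ell_0}$, on $\{t\le\zeta_\ell,\ t<T(x)\}$:
\begin{itemize}
\item[(a)] $|z(X_t(x))|$ and $\Pi(X_t(x))$ stay within $\ell/2$ of their initial values, and in particular $X_t(x)\in U_{2\ell_0}$;
\item[(b)] $\Pi(y)$ and $|Y|Y$ are Lipschitz in time, with a deterministic constant independent of $x$ and $\eta$;
\item[(c)] with $A=D\phi_t(y_2)^{-1}$ and $z=z(X_t(x))$,
\[
\frac{d}{dt}\,Y\otimes Y=\frac{\Gamma}{2\pi}A\,\mathcal N^\eta(z)A^{\mathsf T}+O(|z|),\qquad
\mathcal N^\eta(z)=\chi\Big(\frac{|z|}{\eta}\Big)\frac{z\otimes z^\perp+z^\perp\otimes z}{|z|^2}.
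\]
\end{itemize}
\end{lemma}

The second lemma describes a single solution in polar coordinates $z=e^{\rho+i\varphi}$, with $\varphi$ continuous in time.

\begin{lemma}\label{lem:polar}
As long as a solution stays in $U_{3\ell_0}$ and $|z|\geq\eta$, $z\neq0$, it satisfies the It\^o equations
\begin{align}
d\rho&=O(1)\,dt+\sum_k\Big(\re\big(\alpha_k(c)e^{-2i\varphi}\big)+O(|z|)\Big)dW^k,\label{eq:rho}\\
d\varphi&=\frac{\Gamma}{2\pi}e^{-2\rho}\,dt+O(1)\,dt+O(1)\,dW,\label{eq:phi}\\
d\Pi&=O(1)\,dt+O(1)\,dW.\label{eq:Pi}
\end{align}
\end{lemma}

Both lemmas are direct computations, given in the Appendix.

\subsection{Two Solutions Driven by the Same Noise}
Let $\varsigma\in\{-1,+1\}$. The choice $\varsigma=-1$ will be used to bring the vortices together, and $\varsigma=+1$ to separate them. For small $r>0$ put $\delta=r^{2/3}$, and take $a,b\in U_{2\ell_0}$ with
\begin{equation}\label{eq:ab}
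|z(a)|=r,\qquad |z(b)|=re^{-\varsigma\delta}.
\end{equation}
No other relation between $a$ and $b$ is assumed. Let $\eta\le r/e$, and set
\[
u^a_t=\log\frac{|z(X_t(a))|}{r},\qquad u^b_t=\log\frac{|z(X_t(b))|}{r}.
\]
Let $\tau$ be the first time at which $t=\delta^2$, or $|u^a_t|\vee|u^b_t|=1$, or one of the two solutions reaches $\partial U_{3\ell_0}$. Both solutions exist on $[0,\tau]$ and do not feel the regularisation there. The progress of the better one is
\[
\Delta=\max\big(\varsigma u^a_\tau,\ \varsigma u^b_\tau\big)\in[-1,1].
\]

\begin{lemma}\label{lem:step}
There are $r_*,\beta_0,C>0$ such that, for all $r\le r_*$ and all $\varsigma,a,b,\eta$ as above,
\[
\EE\Delta\geq\beta_0\delta,\qquad \EE\Delta^2\le C\delta^2 .
\]
\end{lemma}

We prove this by passing to a scaling limit, which is covered by the next lemma. Its proof is also in the Appendix. We write $x^-=\max(-x,0)$.

\begin{lemma}\label{lem:limit}
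Let $Q\geq0$ be a trigonometric polynomial that is not identically zero, and let $\Lambda\neq0$, $\psi_0\in\R$. Suppose that $(D_t)_{t\in[0,1]}$ is a continuous martingale with
\[
D_0=1,\qquad \langle D\rangle_t=\int_0^tQ(\psi_s)\,ds,\qquad \psi_t=\psi_0+\Lambda\int_0^tD_s\,ds .
\]
Then $\EE D_1^->0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By \eqref{eq:rho}, \eqref{eq:Pi} and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:bdg}
\EE\sup_{t\le\tau}\Big(|u^a_t|+|u^b_t|+|\Pi(X_t(a))-\Pi(a)|+|\Pi(X_t(b))-\Pi(b)|\Big)^4\le C\delta^4 .
\end{equation}
This gives the bound on $\EE\Delta^2$, and also $\PP(\tau<\delta^2)\le C\delta^4$ for small $r$.

For $t\in[0,1]$ let $\theta(t)=(\delta^2t)\wedge\tau$, and define
\[
D_t=\frac{\varsigma}{\delta}\,(u^a-u^b)_{\theta(t)},\qquad \psi_t=(\varphi^b-\varphi^a)_{\theta(t)},
\]
choosing the initial angles so that $\psi_0\in[0,2\pi)$. Then $D_0=1$ and
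\[
\Delta=\varsigma u^a_\tau+\delta D_1^- .
\]
By \eqref{eq:rho}, $|\EE u^a_\tau|\le C\delta^2$. It therefore suffices to bound $\EE D_1^-$ from below, uniformly for small $r$.

Suppose instead that $\EE D_1^-\to0$ along a sequence of data with $r\to0$. Passing to a subsequence, we may assume that $\varsigma$ is fixed, that $\psi_0$ converges, and that $c(a)\to p_a$ and $c(b)\to p_b$, where $S(p_a)>0$. Below, $o(1)$ denotes a process tending to $0$ in probability, uniformly on $[0,1]$.

\emph{The relative phase.} By \eqref{eq:bdg},
\[
e^{-2u^b}-e^{-2u^a}=2(u^a-u^b)+O\big(|u^a|^2+|u^b|^2\big),
\]
and the error is of order $\delta^2$ in probability. Since $r^2=\delta^3$, equation \eqref{eq:phi} yields
\begin{equation}\label{eq:psi}
\psi_t=\psi_0+\Lambda\int_0^tD_s\,ds+o(1),\qquad \Lambda=\frac{\varsigma\Gamma}{\pi}\neq0 .
\end{equation}

\emph{The relative distance.} By \eqref{eq:rho}, $D=1+M+O(\delta)$, where $M$ is a continuous martingale whose bracket has a uniformly bounded derivative. Hence $(D,\psi)$ is tight in $C([0,1],\R^2)$, and all moments of $\sup_t|D_t|$ are bounded. Put
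\[
q_k(\psi)=\alpha_k(p_a)-\alpha_k(p_b)e^{-2i\psi},\qquad Q(\psi)=\frac12\sum_k|q_k(\psi)|^2 .
\]
The centres are asymptotically constant by \eqref{eq:bdg}. Using $(\re w)^2=\frac12|w|^2+\frac12\re(w^2)$, we obtain
\begin{equation}\label{eq:bracket}
\langle M\rangle_t=\int_0^tQ(\psi_s)\,ds+\frac12\re\int_0^te^{-4i\varphi^a_{\theta(s)}}\sum_kq_k(\psi_s)^2\,ds+o(1).
\end{equation}

\emph{The fast phase.} It\^o's formula gives, on $[0,\tau]$,
\[
d\big(e^{2u^a-4i\varphi^a}\big)=-\frac{2i\Gamma}{\pi r^2}\,e^{-4i\varphi^a}dt+O(1)\,dt+O(1)\,dW .
\]
Thus $\sup_{t\le\tau}|\int_0^te^{-4i\varphi^a}ds|$ is $O(r^2)$ in $L^2(\PP)$. As $r^2/\delta^2=\delta$ and $\PP(\tau<\delta^2)\to0$, it follows that
\[
\int_0^te^{-4i\varphi^a_{\theta(s)}}ds=o(1).
\]
By tightness, $\sum_kq_k(\psi_s)^2$ is uniformly close, with high probability, to a step function on a fixed partition. The second integral in \eqref{eq:bracket} is therefore $o(1)$.

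\emph{Conclusion.} Let $(\bar D,\bar\psi)$ be a limit point in law. The moment bounds allow us to pass to the limit in the martingale property of $M$ and of $M^2-\langle M\rangle$. So $\bar D$ is a martingale in the filtration generated by $(\bar D,\bar\psi)$, with bracket $\int_0^tQ(\bar\psi_s)ds$, and \eqref{eq:psi} holds without error. The mean of $Q$ over a period is $\frac12(S(p_a)+S(p_b))>0$. Lemma~\ref{lem:limit} gives $\EE\bar D_1^->0$, whereas uniform integrability gives $\EE\bar D_1^-=0$. This is a contradiction.
\end{proof}

The separation of the better solution at time $\tau$ is $r'=re^{\varsigma\Delta}$. Let $\delta'=(r')^{2/3}=\delta e^{2\varsigma\Delta/3}$. From $1+x\le e^x\le1+x+x^2$ for $|x|\le1$ we get the following.

\begin{cor}\label{cor:step}
After decreasing $r_*\le 1$, there is $\beta>0$ such that, for all $r\le r_*$, we have $\delta'\le e\delta$ and
\begin{align}
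\EE\delta'&\le\delta-\beta\delta^2 &&\text{if }\varsigma=-1,\label{eq:in}\\
\EE\delta'&\geq\delta+\beta\delta^2\quad\text{and}\quad \EE(1/\delta')\le1/\delta &&\text{if }\varsigma=+1.\label{eq:out}
\end{align}
\end{cor}

\subsection{Switching Along a Path}

\begin{proof}[Proof of Proposition~\ref{prop:chase}]
Take $\eta=0$ and $\zeta_\ell$ from Lemma~\ref{lem:confine}, and let $\bar r=\min(r_*,\ell/6)$. We may assume that $r<\bar r$, by enlarging $C_\ell$. We construct stopping times $t_n$ and $\F_{t_n}$-measurable labels $s_n\in[0,1]$ with $t_n<T(\gamma(s_n))$, starting from $t_0=s_0=0$. Write
\[
r_n=\big|z\big(X_{t_n}(\gamma(s_n))\big)\big|,\qquad \delta_n=r_n^{2/3}.
\]
The construction stops at the first index $\nu\le\infty$ for which $t_\nu\geq T_\gamma\wedge\zeta_\ell$ or $r_\nu\geq\bar r$.

Let $n<\nu$. The path $s\mapsto X_{t_n}(\gamma(s))$ is continuous and lies in $U_{2\ell_0}$, by Lemma~\ref{lem:confine}(a). Its separation equals $r_n$ at $s_n$ and is at least $\ell/2\geq r_ne^{\delta_n}$ at $s=1$. Let $s_n'$ be the smallest label at which the separation equals $r_ne^{\delta_n}$. The configurations with labels $s_n$ and $s_n'$ satisfy \eqref{eq:ab} with $\varsigma=-1$. Follow them for the corresponding time $\tau\le\delta_n^2$, and set $t_{n+1}=t_n+\tau$. Let $s_{n+1}\in\{s_n,s_n'\}$ be the label with the smaller separation at time $t_{n+1}$, keeping $s_n$ in case of a tie.

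By \eqref{eq:in} and the strong Markov property,
\[
\delta_{n\wedge\nu}+\beta\sum_{j<n\wedge\nu}\delta_j^2
\]
is a non-negative supermartingale with initial value at most $r^{2/3}$. Consequently
\[
\PP\big(r_n\geq\bar r\text{ for some }n\le\nu\big)\le\Big(\frac r{\bar r}\Big)^{2/3},\qquad
\PP\Big(\sum_{j<\nu}\delta_j^2>\eps\Big)\le\frac{r^{2/3}}{\beta\eps}.
\]
Outside these two events, every $t_n$ is at most $\eps$. If $\nu<\infty$, then $T_\gamma\wedge\zeta_\ell\le t_\nu\le\eps$. If $\nu=\infty$, then $r_n\to0$. This forces $T_\gamma\le\eps$, since otherwise the separation would be continuous and positive on the compact set $[0,\eps]\times[0,1]$.
\end{proof}

\section{Collapse in a Configuration of Many Vortices}\label{sec:many}

Proposition~\ref{prop:chase} produces collisions along every curve that approaches a suitable point of the diagonal.

\begin{thm}\label{thm:collapse}
Let $N\geq2$ and $\xi_1+\xi_2\neq0$, and let $p,p_3,\dots,p_N$ be distinct points with $S(p)>0$. Let $\gamma:(0,1]\to\XX_N$ be continuous, with
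\[
\gamma(s)\to(p,p,p_3,\dots,p_N)\quad\text{as }s\to0 .
\]
Then, almost surely, there is a sequence $s_n\to0$ with $T(\gamma(s_n))\to0$. In each of these solutions all vortices have limits at the end of the lifetime, and the limits of vortices $1$ and $2$ are the only ones that coincide.
\end{thm}

\begin{proof}
Choose $s^*$ with $\gamma((0,s^*])\subset U_{\ell_0}$, and let $\ell=|z(\gamma(s^*))|$. Apply Proposition~\ref{prop:chase} to the restriction of $\gamma$ to $[s,s^*]$, and let $s\to0$. For every $\eps\in(0,1]$ we obtain
\[
\PP\Big(\inf_{0<s\le s^*}T(\gamma(s))>\eps,\ \zeta_\ell>\eps\Big)=0 .
\]
Since $\zeta_\ell>0$, the infimum vanishes almost surely. Choose $s_n\le s^*$ with $T(\gamma(s_n))\to0$ and $T(\gamma(s_n))\le\zeta_\ell$. As $T$ is positive and lower semicontinuous, $s_n\to0$. By Lemma~\ref{lem:confine}, each of these solutions has a limit in $U_{2\ell_0}$. The limit lies on the diagonal, which meets $U_{2\ell_0}$ only where $x_1=x_2$.
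\end{proof}

Among any three non-zero numbers there are two with non-zero sum. Hence we have:

\begin{cor}\label{cor:incomplete}
Suppose that some $\sigma_k$ is not constant, and that either $N\geq3$, or $N=2$ and $\xi_1+\xi_2\neq0$. Then $\inf_{\XX_N}T=0$ almost surely. In particular, \eqref{eq:sde} is not strongly complete.
\end{cor}

\begin{rmk}
Both hypotheses are needed. If all $\sigma_k$ are constant, then \eqref{eq:rode} is the deterministic system, which has a global flow for positive intensities.

Next let $N=2$ and $\xi_1=-\xi_2$, and consider the single shear field $\sigma(x)=(f(x^2),0)$, where $x=(x^1,x^2)$. The two vortices have the same drift, so the second component of $x_1-x_2$ is conserved. If that component is zero, $x_1-x_2$ is itself conserved. Thus no collision occurs, for any initial datum.
\end{rmk}

\subsection{Density of Collapsing Configurations}
We now assume that
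\begin{itemize}
\item[(H)] the Lie algebra generated by $\sigma_1,\dots,\sigma_m$ contains $\nabla^\perp f$ for every real trigonometric polynomial $f$.
\end{itemize}
This holds for any non-zero multiples of the four fields with stream functions
\[
\cos2\pi x^1,\quad \sin2\pi x^1,\quad \cos2\pi x^2,\quad \sin2\pi x^2 .
\]
Indeed, the Poisson bracket of the Fourier modes $k$ and $l$ is a non-zero multiple of the mode $k+l$ whenever $k$ and $l$ are not parallel. Starting from $(\pm1,0)$ and $(0,\pm1)$, one reaches every non-zero mode.

Fields $\nabla^\perp f$ take arbitrary values at $N$ distinct points, so (H) implies the bracket condition of \cite{FGP} for every $N$. By their theorem, $\PP(T(x)=\infty)=1$ for each $x\in\XX_N$. By Fubini's theorem, $\{T<\infty\}$ is almost surely Lebesgue negligible.

\begin{thm}\label{thm:dense}
Assume \textup{(H)}, and suppose that for every $i$ there is $j\neq i$ with $\xi_i+\xi_j\neq0$. For every non-empty open set $O\subset\XX_N$ there is $\kappa>0$ such that
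\[
\PP\big(T(x)>n\text{ for all }x\in O\big)\le(1-\kappa)^n,\qquad n=0,1,2,\dots
\]
In particular, $\{x:T(x)<\infty\}$ is almost surely dense in $\XX_N$.
\end{thm}

The condition on the intensities fails only for multiples of permutations of $(1,-1,\dots,-1)$. We make no claim about density in that case.

We use two standard facts. For a piecewise constant control $h:[0,1]\to\R^m$, let $\phi^h$ be the flow of $\sum_kh_k(t)\sigma_k$.

First, under (H) every Hamiltonian diffeomorphism of $\T^2$ is a uniform limit of maps $\phi^h_1$. To see this, note that the uniform closure of these maps in the homeomorphism group is a group. By the Lie--Trotter and commutator formulas, the smooth fields whose flows belong to this group form a Lie algebra, which is closed under $C^1$ limits. It therefore contains all Hamiltonian fields, and time-dependent fields are approximated by piecewise constant ones.

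Second, the support theorem for stochastic flows (see \cite[Section 5.7]{Ku} or \cite[Chapter 19]{FV}) gives, for all $h$ and all $t,\eps>0$,
\begin{equation}\label{eq:support}
\PP\Big(\sup_{s\le t}\|\phi_s-\phi^h_{s/t}\|_{C^1}<\eps\Big)>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $B$ be a small open ball with $\bar B\subset O$, and let $v$ be its volume. We will find $\kappa>0$ such that, for every integer $n\geq0$,
\begin{equation}\label{eq:trial}
\PP(T_{\bar B}\le n+1\mid\F_n)\geq\kappa\quad\text{on }\{T_{\bar B}>n\}.
\end{equation}
This gives the estimate. Density then follows by letting $O$ range over a countable base.

\emph{Step 1: paths that are likely to collapse.} Fix $P$ as in Section~\ref{sec:pair}, which is possible because (H) implies $S\not\equiv0$. For an ordered pair $(i,j)$ with $\xi_i+\xi_j\neq0$, relabel the vortices so that it becomes $(1,2)$. Take $\ell\le\ell_0$ so small that $U_{\ell_0}$ contains every configuration with
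\begin{equation}\label{eq:box}
|x_1-x_2|\le\ell,\qquad |x_2-p|\le\ell,\qquad |x_l-p_l|\le\ell\quad(l\geq3).
\end{equation}
Choose $\eps\le1/2$ with $\PP(\zeta_\ell\le\eps)\le1/4$, and then $r<\ell$ with $C_\ell r^{2/3}/\eps\le1/4$. Call a path in $\XX_N$ \emph{good} if it satisfies \eqref{eq:box} and runs from separation at most $r$ to separation $\ell$. By Proposition~\ref{prop:chase}, every good path $\gamma$ satisfies
\[
\PP(T_\gamma\le1/2)\geq1/2 .
\]
The same $\ell$ and $r$ can be used for all of the finitely many pairs $(i,j)$.

\emph{Step 2: a path in $X_n(B)$.} Choose $\lambda>0$ so that the configurations having two points at distance at most $\lambda$ have total volume less than $v$. Divide $\T^2$ into closed squares of side $d$, where $d$ is much smaller than $\lambda$ and $r$, and $(3d)^{2N}<v$. For such a square $\mathsf Q$, let $\mathsf Q^*$ be the concentric closed square of side $3d$.

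On $\{T_{\bar B}>n\}$ the open set $X_n(B)$ has volume $v$. So there is $b\in B$ such that all mutual distances in $X_n(b)$ exceed $\lambda$. Let $\mathsf Q_1,\dots,\mathsf Q_N$ be squares containing the components of $X_n(b)$. The squares $\mathsf Q_l^*$ are then at mutual distance at least $\lambda/2$. Again by comparing volumes, there is $b'\in B$ with $X_n(b')\notin\prod_l\mathsf Q_l^*$. Both points can be chosen $\F_n$-measurably from a fixed countable dense subset of $B$.

Stop the image under $X_n$ of the segment $[b,b']$ when it first reaches the boundary of $\prod_l\mathsf Q_l^*$. We obtain a path $\gamma$ in $\prod_l\mathsf Q_l^*$ along which some vortex $i$ goes from $\mathsf Q_i$ to a side $\Sigma$ of $\mathsf Q_i^*$. There are only finitely many possible \emph{types} $(\mathsf Q_1,\dots,\mathsf Q_N,i,\Sigma)$.

\emph{Step 3: steering.} Fix a type, choose $j\ne i$ with $\xi_i+\xi_j\neq0$, and relabel $(i,j)$ as $(1,2)$. There is a Hamiltonian diffeomorphism of $\T^2$ which maps
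\begin{itemize}
\item $\mathsf Q_1$ and $\mathsf Q_2^*$ into the open disc of radius $r/2$ about $p$;
\item $\Sigma$ outside the closed disc of radius $2\ell$ about $p$;
\item each $\mathsf Q_l^*$, $l\geq3$, into the open disc of radius $\ell$ about $p_l$.
\end{itemize}
Indeed, these are small disjoint convex sets. They can be translated one at a time along routes avoiding the others, using stream functions that are linear near the moving set and supported close to it. The three conditions are open in the uniform topology, so they also hold for some $\phi_1^h$.

On the event in \eqref{eq:support}, with $\eps\le1$, the maps $\phi_s^{\pm1}$, $s\le t$, have Lipschitz constants bounded independently of $t$. Thus the right-hand side of \eqref{eq:rode} is bounded, independently of $t$, as long as the points $y_l$ stay $\lambda/4$ apart. Take $t\le1/2$ and $\eps$ small. On this event every solution starting in $\prod_l\mathsf Q_l^*$ exists up to time $t$. At that time its components are as close as we wish to the images under $\phi_1^h$ of their initial positions.

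It follows that, with positive probability depending only on the type, the flow over $[n,n+t]$ maps $\gamma$ to a path along which vortex $2$ stays within $r/2$ of $p$, each vortex $l\geq3$ stays within $\ell$ of $p_l$, and the separation goes from less than $r$ to more than $\ell$. Stopped when its separation first equals $\ell$, this path is good. Step 1 and the strong Markov property at time $n+t$ give \eqref{eq:trial}, after taking the minimum over the types.
\end{proof}

\section{Weak Solutions to the Stochastic Euler Equations and their Non-Uniqueness}\label{sec:weak}

We now use the other sign in Corollary~\ref{cor:step}. Since the resulting solutions anticipate the noise, we need a notion of solution that makes sense for one realisation at a time. It is obtained by removing the noise with the flow $\phi_t$, as in \eqref{eq:rode}, and using Schochet's symmetrised formulation \cite{Sc}. For smooth $g$ let
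\[
H_g(x,x')=\tfrac12\big(\nabla g(x)-\nabla g(x')\big)\cdot K(x-x')\quad\text{if }x\neq x',\qquad H_g(x,x)=0 .
\]
This function is bounded by $C\|g\|_{C^2}$.

\begin{definition}\label{def:weak}
Fix a realisation of the noise. A weakly continuous curve $(\omega_t)$ of finite measures on $\T^2$ is a \emph{path-by-path solution} of \eqref{eq:euler} if, for all $g\in C^\infty(\T^2)$ and with $g_t=g\circ\phi_t^{-1}$,
\begin{equation}\label{eq:weak}
\brak{\omega_t,g_t}=\brak{\omega_0,g}+\int_0^t\brak{\omega_s\otimes\omega_s,H_{g_s}}ds .
\end{equation}
An \emph{adapted solution} is an adapted process whose paths are almost surely path-by-path solutions.
\end{definition}

Empirical measures of solutions to \eqref{eq:sde} satisfy \eqref{eq:weak}. In particular, so does the single vortex $\delta_{\phi_t(p)}$.

\begin{thm}\label{thm:burst}
Let $\omega_0=\delta_p$.
\begin{itemize}
\item[(i)] Every non-negative adapted solution, on an interval $[0,\tau]$ with $\tau$ a stopping time, is almost surely equal to $\delta_{\phi_t(p)}$.
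\item[(ii)] Let $S(p)>0$, and let $\xi_1,\xi_2>0$ with $\xi_1+\xi_2=1$. There is a stopping time $\zeta>0$ such that, almost surely, for every $\eps>0$ there is a path-by-path solution
\[
\omega_t=\xi_1\delta_{x_1(t)}+\xi_2\delta_{x_2(t)},\qquad t\in[0,\zeta],
\]
with $x_1,x_2$ continuous and $x_1(t)\neq x_2(t)$ for some $t\le\eps\wedge\zeta$.
\end{itemize}
\end{thm}

Part (i) includes the case $\sigma_k\equiv0$. The non-uniqueness in (ii) is therefore caused by the noise.

\subsection{Uniqueness of Adapted Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:burst}(i)]
Testing with $g=1$ shows that $\omega_t$ has mass one. Let $\tilde\omega_t$ be the push-forward of $\omega_t$ by $\phi_t^{-1}$. Extend the solution beyond $\tau$ by keeping $\tilde\omega_t$ constant. Choose a smooth $f\geq0$ on $\T^2$ which vanishes only at $0$ and equals $|x|^2$ near $0$, and set
\[
F_t(y)=f\big(\phi_t(y)-\phi_t(p)\big),\qquad \mu_t=\brak{\tilde\omega_t,F_t}.
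\]

We need two estimates. First, the generator of the two-point motion of $\phi$, applied to $f(x-x')$, is at most $C|x-x'|^2\le Cf(x-x')$. Hence
\[
\EE[F_t(y)\mid\F_s]\le e^{C(t-s)}F_s(y),\qquad s\le t .
\]
Second, for every $q\in\T^2$,
\[
|H_{f(\cdot-q)}(x,x')|\le C\big(f(x-q)+f(x'-q)\big).
\]
If $x$ and $x'$ are both near $q$, the singular part of $K$ drops out, and the left-hand side is $|(x-x')\cdot R(x-x')|\le C|x-x'|^2$. Otherwise the right-hand side is bounded below.

For a deterministic partition $(t_j)$ of $[0,t]$, write
\[
\mu_t=\sum_j\brak{\tilde\omega_{t_j},F_{t_{j+1}}-F_{t_j}}+\sum_j\brak{\tilde\omega_{t_{j+1}}-\tilde\omega_{t_j},F_{t_{j+1}}}.
\]
Since $\tilde\omega_{t_j}$ is non-negative and $\F_{t_j}$-measurable, the first sum has expectation at most
\[
\sum_j\big(e^{C(t_{j+1}-t_j)}-1\big)\EE\mu_{t_j}.
\]
To the second sum we apply \eqref{eq:weak} path by path, with $g=F_{t_{j+1}}$. As the mesh tends to zero, it converges almost surely to
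\[
\int_0^{t\wedge\tau}\brak{\omega_s\otimes\omega_s,H_{f(\cdot-\phi_s(p))}}ds\le C\int_0^t\mu_s\,ds .
\]
The convergence also holds in $L^1$, by the moment bounds on $\|\phi^{\pm1}_s\|_{C^2}$. Thus $\EE\mu_t\le C\int_0^t\EE\mu_s\,ds$, and Gronwall's lemma gives $\mu\equiv0$.
\end{proof}

\subsection{Splitting of a Vortex}

\begin{proof}[Proof of Theorem~\ref{thm:burst}(ii)]
We use Section~\ref{sec:pair} with $N=2$ and $P=p$, and set $\zeta=\zeta_{\ell_0}$.

\emph{Step 1: separating the vortices.} Fix $\eps>0$ and $0<r<\bar r\le\min(r_*,\ell_0)$, and regularise the kernel at scale $\eta=r^2/e$. Let $\gamma(s)$, $s\in[0,1]$, be the configuration with $c=p$ and $z=sr$. The regularised flow is continuous in $s$ at all times. Since $K^\eta(0)=0$, the solution with label $0$ stays on the diagonal.

We repeat the construction in the proof of Proposition~\ref{prop:chase} with $\varsigma=+1$, starting from $t_0=0$ and $s_0=1$. It now stops at the first index $\nu$ for which
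\[
t_\nu\geq\zeta,\qquad\text{or}\qquad r_\nu\le r^2,\qquad\text{or}\qquad r_\nu\geq\bar r .
\]
For $n<\nu$, a label $s_n'$ with separation $r_ne^{-\delta_n}$ exists by the intermediate value theorem between the labels $0$ and $s_n$. Moreover $\eta\le r_n/e$, so Corollary~\ref{cor:step} applies. This time $s_{n+1}$ is the label with the larger separation.

By \eqref{eq:out}, the process $\delta_{n\wedge\nu}-\beta\sum_{j<n\wedge\nu}\delta_j^2$ is a submartingale, and $\delta_{n\wedge\nu}\le e\bar r^{2/3}$. Hence
\[
\EE t_\nu\le\EE\sum_{j<\nu}\delta_j^2\le\frac{e\bar r^{2/3}}{\beta}.
\]
As $\delta_j>r^{4/3}$ for $j<\nu$, the index $\nu$ is almost surely finite. Again by \eqref{eq:out}, $1/\delta_{n\wedge\nu}$ is a supermartingale, so $\PP(r_\nu\le r^2)\le r^{2/3}$.

Let $E(r,\bar r,\eps)$ be the event that some solution starting on $\gamma$ has separation at least $\bar r$ at a time $t\le\eps\wedge\zeta$. We have shown that
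\[
\PP\big(E(r,\bar r,\eps)\big)\geq1-r^{2/3}-\frac{e\bar r^{2/3}}{\beta\eps}-\PP(\zeta\le\eps).
\]
Let $G_\eps$ be the event that, for some rational $\bar r>0$, the event $E(1/n,\bar r,\eps)$ occurs for infinitely many $n$. Letting $n\to\infty$ and then $\bar r\to0$ gives $\PP(G_\eps)\geq1-\PP(\zeta\le\eps)$. The events $G_\eps$ increase with $\eps$, and $\zeta>0$. So, almost surely, they all occur.

\emph{Step 2: passing to the limit.} Fix a realisation in $G_\eps$. We have a sequence of solutions $x^n$ of regularised systems, with $\eta_n\to0$ and $x^n(0)\to(p,p)$, each of which reaches separation $\bar r$ by time $\eps\wedge\zeta$. By Lemma~\ref{lem:confine}(b), a subsequence converges uniformly on $[0,\zeta]$ to a continuous curve $(x_1,x_2)$. This curve starts at $(p,p)$ and also reaches separation $\bar r$ by time $\eps\wedge\zeta$.

It remains to prove \eqref{eq:weak}. From \eqref{eq:rode},
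\[
\frac d{dt}\sum_{i=1}^2\xi_ig_t(x_i^n)=\xi_1\xi_2\,I^n,\qquad
I^n=\big(\nabla g_t(x_1^n)-\nabla g_t(x_2^n)\big)\cdot K^{\eta_n}(z^n).
\]
The functions $I^n$ are uniformly bounded. Off the set $Z=\{t:x_1(t)=x_2(t)\}$ they converge pointwise to $2H_{g_t}(x_1,x_2)$. On $Z$ we use the expansion
\[
I^n=\frac1{4\pi}D^2g_t(x_2^n):\mathcal N^{\eta_n}(z^n)+O(|z^n|).
\]

By Lemma~\ref{lem:confine}(c), the functions $Y^n\otimes Y^n$ are uniformly Lipschitz. Their derivatives therefore converge weakly-$*$ in $L^\infty$ to the derivative of $Y\otimes Y$, which vanishes almost everywhere on $Z$. In the formula of Lemma~\ref{lem:confine}(c), the matrices $A$ converge uniformly to invertible matrices, and $z^n\to0$ uniformly on $Z$. Hence $\mathcal N^{\eta_n}(z^n)\mathbf 1_Z\rightharpoonup0$, and so $I^n\mathbf 1_Z\rightharpoonup0$.

Thus $\xi_1\xi_2I^n$ converges weakly-$*$ on $[0,\zeta]$ to $\brak{\omega_t\otimes\omega_t,H_{g_t}}$, which proves \eqref{eq:weak}.
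\end{proof}

\appendix

\section{Proofs of Auxiliary Lemmas}

\subsection*{Proof of Lemma~\ref{lem:confine}}
Write $A_i=D\phi_t(y_i)^{-1}$. Suppose that $\|\phi_t-\id\|_{C^2}$ is small and that $X_t(x)\in U_{3\ell_0}$. Then $|Y|$ and $|z|$ are comparable, and
\[
Y=A_2z+O(|z|^2),\qquad |A_1-A_2|\le C|z|,\qquad |K^\eta(z)|\le C/|z| .
\]
All interactions other than the one between vortices $1$ and $2$ are bounded. Since $K^\eta$ is odd, \eqref{eq:rode} gives $\dot y_l=O(1)$ for $l\geq3$, and
\begin{align*}
\xi_1\dot y_1+\xi_2\dot y_2&=\xi_1\xi_2(A_1-A_2)K^\eta(z)+O(1)=O(1),\\
\dot Y&=(\xi_2A_1+\xi_1A_2)K^\eta(z)+O(1)=\Gamma A_2K^\eta(z)+O(1).
\end{align*}
The first relation bounds the derivative of $\Pi(y)$. The second gives $|Y||\dot Y|\le C$, which proves (b). Taking its tensor product with $Y=A_2z+O(|z|^2)$ and symmetrising gives (c).

By (b), $|Y|$ changes by at most $\sqrt{Ct}$ and $\Pi(y)$ by at most $Ct$. For $t\le\zeta_\ell$ we also have $|x_i-y_i|\le\eps_\ell$ for all $i$. So (a) holds up to the exit time from $U_{3\ell_0}$, provided that $\eps_\ell$ is small. In particular, this exit does not occur by time $\zeta_\ell$. \qed

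\subsection*{Proof of Lemma~\ref{lem:polar}}
The remainder $R(z)$ is $O(|z|)$. The same holds for the difference between the values at $x_1$ and at $x_2$ of the field of the other vortices, and of the It\^o correction $\frac12\sum_k\sigma_k\cdot\nabla\sigma_k$. Therefore
\[
dz=\Big(\frac{i\Gamma}{2\pi\bar z}+O(|z|)\Big)dt+\sum_k\Big(i\varpi_k(c)z+\alpha_k(c)\bar z+O(|z|^2)\Big)dW^k .
\]
Apply It\^o's formula to $\log z$. The second-order term is bounded, and $\bar z/z=e^{-2i\varphi}$. The real and imaginary parts give \eqref{eq:rho} and \eqref{eq:phi}. The mutual interaction of the pair cancels in $\xi_1dx_1+\xi_2dx_2$, which gives \eqref{eq:Pi}. \qed

\subsection*{Proof of Lemma~\ref{lem:limit}}
Suppose that $\EE D_1^-=0$. By the martingale property, $D\geq0$ on $[0,1]$ almost surely.

The zeros of $Q$ are isolated and $\dot\psi_0=\Lambda\neq0$. So, almost surely, $Q(\psi_t)>0$ and $D_t<2$ for all sufficiently small $t>0$. Hence there are deterministic $t_0\in(0,1/2)$ and $\eps>0$ such that the event
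\[
E=\big\{D_{t_0}<2,\ \ Q\geq\eps\text{ on }[\psi_{t_0}-\eps,\psi_{t_0}+\eps]\big\}
\]
has positive probability. Let $h=\min\big(1/2,\ \eps/(3|\Lambda|)\big)$.

By the Dambis--Dubins--Schwarz theorem, on an enlarged probability space,
\[
D_{t_0+t}=D_{t_0}+B_{V_t},\qquad V_t=\int_{t_0}^{t_0+t}Q(\psi_s)\,ds,
\]
where $B$ is a Brownian motion independent of the past at time $t_0$. Let $\vartheta$ be the first time at which $B=-2$. With positive probability, $E$ occurs, $\vartheta<\eps h$, and $B<1$ on $[0,\vartheta]$.

On this event, suppose that $V_h<\vartheta$. Then $0\le D\le3$ on $[t_0,t_0+h]$, so $\psi$ moves by at most $\eps$ on this interval. This gives $V_h\geq\eps h>\vartheta$, which is absurd. Hence $V_t=\vartheta$ for some $t\le h$, and then $D_{t_0+t}=D_{t_0}-2<0$. This contradicts $D\geq0$. \qed

\end{document}
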